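\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
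\newcommand{\Ow}{\mathcal O_{\mathrm w}}
\newcommand{\tr}{\mathrm{tr}}

\title{The Berezin--Toeplitz Calculus at Every Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact quantizable K\"ahler manifold, we determine the pairs of length scales for which a product of two Berezin--Toeplitz operators is a Berezin--Toeplitz operator modulo $\cO(N^{-\infty})$. It suffices that one symbol vary on a scale $N^{-\delta}$ with $\delta<1/2$; the other may be merely bounded. This condition is also necessary. At the critical scale, the worst-case error in approximating a product by a symbol of size $M$ is $1/M$, up to logarithms. The positive results rest on a remainder estimate for the star product which uses only $J$ derivatives of each symbol after $J$ terms. This number is optimal. We deduce a parametrix construction, a functional calculus and a trace formula down to the scale $CN^{-1/2}$.
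\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex dimension $d\ge1$. It carries a holomorphic Hermitian line bundle $L$ whose local weights $e^{-\varphi}$ satisfy $i\partial\dbar\varphi=\omega$. Sections of $L^N$ are integrated against $\mu=\omega^d/d!$, and $\Pi=\Pi_N$ is the orthogonal projection onto the space $\cH_N$ of holomorphic sections. The Toeplitz operator with symbol $f$ is
\[
T_f=T_{N,f}:\cH_N\to\cH_N,\qquad T_fu=\Pi(fu).
\]

Oltman \cite{Oltman} studied the exotic classes $S_\delta(m)$ of $N$-dependent symbols with $\partial^\alpha f=\cO(N^{\delta|\alpha|}m)$, where $m$ is an order function and $0\le\delta<1/2$. His main theorem states that if $f\in S_\delta(m_1)$ and $g\in S_\delta(m_2)$, then $T_fT_g=T_h+\cO(N^{-\infty})$ with $h\in S_\delta(m_1m_2)$. Here we find the exact range of such a formula. We give each symbol its own length scale $\rho=\rho_N$, and write
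\[
f\in S(m,\rho)\iff |\nabla^kf|\le C_k\rho^{-k}m\quad\text{for all }k\ge0 .
\]
Thus $S_\delta(m)=S(m,N^{-\delta})$. We also allow $\rho=0$, which means only that $f$ is measurable and $|f|\le Cm$.

\medskip\noindent\textbf{Main Result.} \emph{Let $f\in S(1,\rho_1)$ and $g\in S(1,\rho_2)$, and let $\rho$ be the larger of the two scales.
\begin{enumerate}
\item If $N\rho^2\ge1$, then $T_fT_g$ is a Toeplitz operator with bounded symbol modulo $\cO((N\rho^2)^{-\infty})$, however small the other scale is.
\item The error can be made $\cO(N^{-\infty})$ for all such $f,g$ if and only if there is $\delta<1/2$ with $\rho\ge N^{-\delta}$ for large $N$.
\item When $\rho=N^{-1/2}$, accuracy $N^{-s}$ can be reached with a symbol of size $N^{s+\eta}$, and in general not with one of size $N^{s-\eta}$. Here $\eta>0$ is arbitrarily small.
\end{enumerate}}

We recall the closest earlier work. For fixed smooth symbols there is an expansion $T_fT_g\sim\sum N^{-j}T_{C_j(f,g)}$, see \cite{BMS,Sch,MM07}. Let $R_J(f,g)$ be the remainder after $J$ terms. Its dependence on $f$ and $g$ was studied by Barron, Ma, Marinescu and Pinsonnault \cite{BMMP}. Charles \cite{Charles} then proved
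\[
\|R_J(f,g)\|\le C_JN^{-J}\sum_{k=0}^{2J}\|f\|_{C^k}\|g\|_{C^{2J-k}}
\]
on general quantizable compact symplectic manifolds. This already implies (1) when $\rho_1=\rho_2$. Charles and Polterovich \cite{CP} reduced the number of derivatives in the correspondence principle to three. For the Bargmann space see \cite{CP,Hagger}. Aschieri, Ruba and Solovej \cite{ARS} proved that $J$ derivatives of each symbol suffice on complex projective space, with sharp constants, using representation theory. Theorem \ref{thm:rem} below gives this number of derivatives on every $X$, with weights.

Items (2) and (3) have two qualitative precedents on Bargmann and Bergman spaces. Coburn \cite{Coburn} found a product of Toeplitz operators which is not a Toeplitz operator. Xia \cite{Xia} showed that Toeplitz operators with bounded symbols are norm dense in the algebra they generate.

\smallsection{Summary of Main Results} Order functions are defined in \S\ref{sec:symbols}; they include all those of \cite{Oltman}. The notation $A=\Ow(m)$ is a localized form of the bound $\|A\|\le C\sup m$, see Definition \ref{def:Ow}. Let $D$ be the $(0,1)$ part of the covariant derivative, and put
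\[
[g]_J=|Dg|+|D^2g|+\dots+|D^Jg| ,
\]
which is a function on $X$.

\begin{theorem}[\textbf{Optimal Remainder}]\label{thm:rem}
There are bidifferential operators $C_j$, independent of $N$ and of order at most $j$ in each argument, with $C_0(f,g)=fg$ and $C_1(f,g)=-(\dbar g,\dbar\bar f)$, such that the following holds. For $J\ge1$ set
\[
R_J(f,g)=T_fT_g-\sum_{j<J}N^{-j}T_{C_j(f,g)} .
\]
For each order function $n$ there is $C=C(J,n)$ such that, for all $N\ge1$, $f,g\in C^\infty(X)$ and $u,v\in\cH_N$,
\begin{equation}\label{eq:rem}
|\ip{R_J(f,g)u}{v}|\le CN^{-J}\,\big\|n\,[g]_J\,u\big\|\,\big\|n^{-1}[\bar f]_J\,v\big\| .
\end{equation}
In particular
\begin{equation}\label{eq:remnorm}
\|R_J(f,g)\|\le C_JN^{-J}\|f\|_{C^J}\|g\|_{C^J},
\end{equation}
and for $p,q\in[2,\infty]$ and $1/r=1/p+1/q$ the Schatten norms satisfy
\begin{equation}\label{eq:schatten}
\|R_J(f,g)\|_{\mathcal S^r}\le C_JN^{d/r-J}\big\|[\bar f]_J\big\|_{L^p}\big\|[g]_J\big\|_{L^q}.
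\end{equation}
In \eqref{eq:remnorm} neither $C^J$ norm can be replaced by a $C^{J-1}$ norm, whichever $C^k$ norm is used for the other symbol.
\end{theorem}

Taking $J=2$ gives the correspondence principle with error $CN^{-2}\|f\|_{C^2}\|g\|_{C^2}$ for the commutator. On K\"ahler manifolds this removes the third derivatives from the estimate of \cite{CP}.

Given two scales $\rho_1,\rho_2$, we write
\begin{equation}\label{eq:eps}
\rho=\max(\rho_1,\rho_2),\qquad \e=1/\max(1,N\rho^2).
\end{equation}

\begin{theorem}[\textbf{Composition Formula}]\label{thm:comp}
Let $f\in S(m_1,\rho_1)$ and $g\in S(m_2,\rho_2)$. There is $h\in S(m_1m_2,\min(\rho_1,\rho_2))$ such that
\[
T_fT_g=T_h+\Ow(\e^\infty m_1m_2).
\]
\end{theorem}

If $m_1m_2$ is polynomially bounded and $\rho\ge N^{-\delta}$ with $\delta<1/2$, this error has norm $\cO(N^{-\infty})$. The case $\rho_1=\rho_2=N^{-\delta}$ is the composition formula of \cite{Oltman}.

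When $\e=1$, Theorem \ref{thm:comp} has no content. The next theorem describes what is true there.

\begin{theorem}[\textbf{Critical Approximation}]\label{thm:crit}
There are constants $C,C_k$, and for each $K>0$ an integer $N_K$, such that the following holds for $N\ge N_K$ and $2\le M\le N^K$.
\begin{enumerate}
\item[(a)] If $\|f\|_\infty,\|g\|_\infty\le1$, there is $h$ with $\|h\|_\infty\le M$ and
\[
\|T_fT_g-T_h\|\le C(\log M)^{2d-1}M^{-1}.
\]
\item[(b)] There is a smooth $f=f_{N,M}$ with $|f|\le1$ and $|\nabla^kf|\le C_k(N\log M)^{k/2}$ such that every $h$ with $\|h\|_\infty\le M$ satisfies
\[
\|T_f^2-T_h\|\ge C^{-1}M^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Range of the Calculus}]\label{thm:range}
Fix scales $\rho_1,\rho_2$. Call $T_fT_g$ a \emph{product} if $f\in S(1,\rho_1)$ and $g\in S(1,\rho_2)$. All errors below are in operator norm.
\begin{enumerate}
\item If there is $\delta<1/2$ with $\rho\ge N^{-\delta}$ for large $N$, every product is $T_h+\cO(N^{-\infty})$ with $h\in S(1,\min(\rho_1,\rho_2))$. Otherwise some product is not $T_h+\cO(N^{-\infty})$ for any polynomially bounded $h$.
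\item Every product is $T_h+o(1)$ with $h$ bounded if and only if $N\rho^2\to\infty$.
\item Suppose $r_N\to0$, $r_N=\cO(\e^\infty)$, and $r_N\ge N^{-K}$ for some $K$. Then there is a product such that, for every bounded $h$, we have $\|T_fT_g-T_h\|\ge r_N$ for large $N$.
\item Let $\rho_1=\rho_2=N^{-1/2}$ and $0<\eta<s$. Every product is $T_h+\cO(N^{-s})$ with $h\in N^{s+\eta}S(1,N^{-1/2})$. Some product is not $T_h+\cO(N^{-s})$ for any $h$ with $\|h\|_\infty=\cO(N^{s-\eta})$.
\end{enumerate}
\end{theorem}

Part (3) says that the rate in Theorem \ref{thm:comp} cannot be improved above the level $\cO(N^{-\infty})$. We do not determine the best power of $\log M$ in Theorem \ref{thm:crit}(a), and we do not revisit the kernel expansions of \cite{Oltman}.

The proof of Theorem \ref{thm:rem} uses neither stationary phase nor the Bergman kernel expansion. It starts by expressing $1-\Pi$ through the inverse of the Kodaira Laplacian. This idea was used at first order by Hawkins \cite{Hawkins}, and by Adachi, Ishiki and Kanno \cite{AIK} to compute $C_1$ and $C_2$. We apply the Bochner--Kodaira identity on all tensor powers of $T^{*0,1}X$. The result is an exact recursion in which each step gains $N^{-1}$ and puts at most one more derivative on each symbol. Theorem \ref{thm:crit} comes from a three-lines argument in $X\times\overline X$ and from a kernel for which that argument is nearly sharp.

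\smallsection{Outline of Paper} Section \ref{sec:symbols} sets up the symbol classes and a smoothing procedure. Theorems \ref{thm:rem} and \ref{thm:comp} are proved in Section \ref{sec:comp}, and Theorems \ref{thm:crit} and \ref{thm:range} in Section \ref{sec:crit}. Section \ref{sec:app} contains the applications.

\smallsection{Notation} We write $(\cdot,\cdot)$ for pointwise Hermitian products and $\ip{\cdot}{\cdot}$ for $L^2$ products; both are linear in the first slot. The Riemannian metric is the one defined by $\omega$, so that $\dist(x,y)^2=2|x-y|^2$ for $\omega=i\sum\dd z_j\wedge\dd\bar z_j$. The trace norm is $\|\cdot\|_\tr$. The notation $\cO(\e^\infty)$ means $\cO(\e^k)$ for every $k$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. Constants never depend on $N$ unless this is indicated.

\section{Symbol classes at an arbitrary scale}\label{sec:symbols}

\begin{defi}[\textbf{Order Function}]
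An order function is a family $m=m_N$ of positive continuous functions on $X$ for which there are $C,\nu$ with
\[
m(x)\le Cm(y)\big(1+\sqrt N\dist(x,y)\big)^\nu\qquad\text{for all }x,y,N .
\]
\end{defi}

Products and reciprocals of order functions are order functions. So are positive constants depending on $N$, and the $\delta$-order functions of \cite{Oltman}.

\begin{defi}[\textbf{The Class $S(m,\rho)$}]
A scale is a sequence $\rho_N\in(0,1]$ or the zero sequence. For $\rho>0$, the class $S(m,\rho)$ consists of the families of smooth functions for which all the seminorms
\[
|f|_k=\sup_N\sup_X\rho^k|\nabla^kf|/m
\]
are finite. The class $S(m,0)$ consists of the families of measurable functions with $|f|\le Cm$.
\end{defi}

\begin{prop}[\textbf{Asymptotic Summation}]\label{prop:borel}
Let $\rho>0$, $\theta=\theta_N\in(0,1]$ and $h_j\in S(m,\rho)$. There is $h$ with $h-\sum_{j<J}\theta^jh_j\in\theta^JS(m,\rho)$ for every $J\ge0$.
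\end{prop}

\begin{proof}
Choose $t_j\downarrow0$ with $t_j|h_j|_k\le2^{-j}$ for $k\le j$. Let $h$ be the sum of $\theta^jh_j$ over those $j$ with $\theta\le t_j$; this is a finite sum for each $N$. Fix $J$ and $k$. The terms with $j>\max(J,k)$ contribute at most $\sum\theta^{j-1}2^{-j}\le\theta^J$ to the $k$th seminorm of the difference. Each of the finitely many other terms in the difference has $j\ge J$ or $\theta>t_j$, and so is $\cO(\theta^J)$.
\end{proof}

\subsection{The Bergman Kernel}
We use three known estimates, uniform on $X\times X$:
\begin{gather}
|\Pi(x,y)|\le CN^de^{-c\sqrt N\dist(x,y)},\label{eq:B1}\\
\Pi(x,x)=(N/2\pi)^d+\cO(N^{d-1}),\label{eq:B2}\\
C^{-1}e^{-N\dist(x,y)^2/4}-\cO(N^{-\infty})\le\frac{|\Pi(x,y)|}{N^d}\le Ce^{-N\dist(x,y)^2/4}+\cO(N^{-\infty}).\label{eq:B3}
\end{gather}
The first is proved in \cite{MM15}. The expansion of \cite{BBS} gives \eqref{eq:B2} and shows that near the diagonal
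\[
|\Pi(x,y)|=(N/2\pi)^d\big(1+\cO(N^{-1})\big)e^{-N\mathcal D(x,y)}+\cO(N^{-\infty}),
\]
where $\mathcal D=\frac14\dist^2+\cO(\dist^3)$. This yields \eqref{eq:B3} for $\dist\le N^{-1/3}$, and \eqref{eq:B1} covers the remaining range.

Around each point we choose holomorphic coordinates $z$ and a holomorphic frame in which $\varphi=|z|^2+\cO(|z|^3)$, with bounds uniform in the point. We call $\sqrt Nz$ the \emph{scaled coordinates}. In scaled coordinates, on the ball of radius $(\log N)^2$, we have $\dd\mu\asymp N^{-d}\dd x$ and $N\dist(x,y)^2=2|x-y|^2+o(1)$. Hence for each $\kappa>0$ and all $N$ beyond a threshold depending on $\kappa$,
\begin{equation}\label{eq:gauss}
|\Pi(x,y)|\asymp N^de^{-|x-y|^2/2}\qquad\text{if }|x|,|y|\le(\log N)^2,\quad|x-y|^2\le\kappa\log N .
\end{equation}
The implied constants do not depend on $\kappa$.

\subsection{Weighted Operator Bounds}
By \eqref{eq:B1} and the Schur test, every order function $n$ satisfies
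\begin{equation}\label{eq:Piw}
\|n\Pi s\|\le C\|ns\|,\qquad s\in L^2(X,L^N).
\end{equation}

\begin{defi}\label{def:Ow}
A family of operators $A$ on $\cH_N$ is $\Ow(m)$ if for each order function $n$ there is $C$ with $\|nAu\|\le C\|nmu\|$ for all $N$ and all $u\in\cH_N$.
\end{defi}

It is equivalent to require, for each $n$, that
\begin{equation}\label{eq:form}
|\ip{Au}{v}|\le C\|nmu\|\,\|n^{-1}v\|,\qquad u,v\in\cH_N.
\end{equation}
Indeed, one direction is the Cauchy--Schwarz inequality. For the other take $v=\Pi(n^2Au)$ and use \eqref{eq:Piw}. It follows that the class $\Ow(m)$ is closed under adjoints. Also $\Ow(m)\Ow(m')=\Ow(mm')$, and $T_f=\Ow(m)$ for $f\in S(m,0)$.

\subsection{Smoothing}
Oscillations of a symbol on scales well below $N^{-1/2}$ are almost invisible to the quantization.

\begin{lemma}\label{lem:smooth}
Let $f\in S(m,0)$ and $\lambda=\lambda_N\ge1$. There is $f^\flat\in S(m,(\lambda\sqrt N)^{-1})$ with $T_f-T_{f^\flat}=\Ow(\lambda^{-\infty}m)$. All constants are independent of $\lambda$.
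\end{lemma}

\begin{proof}
By a partition of unity we may assume that $f$ is supported in a fixed compact subset of a chart. Fix $c>0$ such that the closed $3c$-neighborhood of this set lies in the chart. Let $\psi$ be a Schwartz function on $\R^{2d}$ with integral $1$ and all other moments zero. Let $\chi\in C_0^\infty(\{|z|<c\})$ equal $1$ near $0$, and set $\psi_\lambda(z)=\lambda^{2d}\psi(\lambda z)\chi(z)$. Then
\[
\int z^\alpha\psi_\lambda=\delta_{\alpha,0}+\cO(\lambda^{-\infty}),\qquad\int|z|^k|\psi_\lambda|\le C_k\lambda^{-k},\qquad\int|\partial^\alpha\psi_\lambda|\le C_\alpha\lambda^{|\alpha|}.
\]
Define $f^\flat(x)=\int f(x-z/\sqrt N)\psi_\lambda(z)\dd z$. The symbol estimates follow from the third bound, because $m$ varies by a bounded factor on balls of radius $c/\sqrt N$.

For $u,v\in\cH_N$ write $(u,v)\dd\mu=U\dd x$. Then
\[
\ip{(T_{f^\flat}-T_f)u}{v}=\int f(y)\Big(\int U(y+z/\sqrt N)\psi_\lambda(z)\dd z-U(y)\Big)\dd y .
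\]
Choose a holomorphic frame whose weight $\varphi$ vanishes to second order at $y$. On $|z|\le2c$, the function $N\varphi(y+z/\sqrt N)$ is bounded together with all its derivatives. Let $B_y$ be the coordinate ball of radius $2c/\sqrt N$ about $y$. The Cauchy estimates give, for $|z|\le c$,
\[
\big|\partial_z^\alpha\big[U(y+z/\sqrt N)\big]\big|\le C_\alpha N^d\|u\|_{L^2(B_y)}\|v\|_{L^2(B_y)} .
\]
By Taylor's formula and the first two properties of $\psi_\lambda$, the integrand of the $y$-integral is at most
\[
C_k\lambda^{-k}N^d\|nmu\|_{L^2(B_y)}\|n^{-1}v\|_{L^2(B_y)}.
\]
Integrating in $y$ and using the Cauchy--Schwarz inequality gives \eqref{eq:form} with $\lambda^{-k}m$ in place of $m$.
\end{proof}

\section{Composition of Toeplitz operators}\label{sec:comp}

\subsection{A Ladder of Equations}
Let $E_k=(T^{*0,1}X)^{\otimes k}$. The metric identifies $E_k$ with the holomorphic bundle $(T^{1,0}X)^{\otimes k}$. Since $X$ is K\"ahler, the Levi-Civita connection is its Chern connection. Therefore
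\[
D:C^\infty(X,E_k\otimes L^N)\to C^\infty(X,E_{k+1}\otimes L^N)
\]
is the $\dbar$ operator of $F=E_k\otimes L^N$.

The Bochner--Kodaira identity \cite[\S1.4]{MM07} states that on $F$-valued $(0,1)$-forms, $\dbar\dbar^*+\dbar^*\dbar=D^*D+\Theta$. Here $\Theta$ is the endomorphism given by the curvature of $F\otimes K_X^{-1}$. The factor $L^N$ contributes $N$ times the identity. So $\Theta=N+K_{k+1}$, where $K_{k+1}$ is a smooth endomorphism of $E_{k+1}$ independent of $N$. Applying the identity to a $\dbar$-exact form gives
\begin{equation}\label{eq:BK}
D(D^*D)=(D^*D+N+K_{k+1})D\qquad\text{on }C^\infty(X,E_k\otimes L^N).
\end{equation}

Let $s$ be a smooth section of $L^N$. By Hodge theory there is a unique smooth $\sigma\perp\cH_N$ with $D^*D\sigma=(1-\Pi)s$. Put
\[
w_k=D^k\sigma\qquad(k\ge1).
\]

\begin{lemma}\label{lem:ladder}
There are $K_{k,l}\in C^\infty(X,\Hom(E_l,E_k))$, independent of $N$ and $s$, such that
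\begin{equation}\label{eq:ladder}
(D^*D+kN)w_k+\sum_{l=1}^kK_{k,l}w_l=D^ks\qquad(k\ge1).
\end{equation}
For every order function $n$ and every $J\ge1$,
\begin{equation}\label{eq:energy}
\sum_{k=1}^J\|nw_k\|\le\frac{C(J,n)}N\sum_{k=1}^J\|nD^ks\| .
\end{equation}
\end{lemma}

\begin{proof}
Apply $D$ to $D^*D\sigma=(1-\Pi)s$. Since $D\Pi s=0$, \eqref{eq:BK} gives \eqref{eq:ladder} for $k=1$. To pass from $k$ to $k+1$, apply $D$ again and use \eqref{eq:BK} together with
\[
D(K_{k,l}w_l)=(DK_{k,l})w_l+(1\otimes K_{k,l})w_{l+1}.
\]

For \eqref{eq:energy} we use Agmon's method. The function
\[
\tilde n(x)=\sup_yn(y)e^{-\sqrt N\dist(x,y)/2}
\]
satisfies $n\le\tilde n\le Cn$, and $\log\tilde n$ is $\frac12\sqrt N$-Lipschitz. So we may assume $|\dd n|\le\frac12\sqrt Nn$. For any smooth $w$ we then have
\[
\Re\ip{D^*Dw}{n^2w}\ge\|nDw\|^2-\sqrt N\|nDw\|\|nw\|\ge-\tfrac N4\|nw\|^2 .
\]
Pairing \eqref{eq:ladder} with $n^2w_k$ gives
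\[
(k-\tfrac14)N\|nw_k\|\le\|nD^ks\|+C_k\sum_{l\le k}\|nw_l\| .
\]
Sum over $k\le J$. When $N$ exceeds a constant depending on $J$, the last terms can be absorbed, and \eqref{eq:energy} follows.

For each of the finitely many remaining $N$, the weight $n$ is comparable to a constant. Since $D^*D$ has discrete spectrum,
\[
\|w_1\|^2=\ip{(1-\Pi)s}{\sigma}\le C_N\|(1-\Pi)s\|^2\le C'_N\|Ds\|^2 .
\]
Pairing \eqref{eq:ladder} with $w_k$ gives $\|w_{k+1}\|^2\le\|w_k\|\big(\|D^ks\|+C_k\sum_{l\le k}\|w_l\|\big)$. Induction on $k$ finishes the proof.
\end{proof}

\subsection{An Exact Expansion of the Projector}

\begin{prop}\label{prop:exact}
There are $B^j_{a,b}\in C^\infty(X,\Hom(E_b,E_a))$, for $1\le a,b\le j$, which are independent of $N$ and satisfy $B^j_{j,j}=(-1)^{j-1}/(j-1)!$, such that for all $J\ge1$ and all smooth sections $s,t$,
\begin{equation}\label{eq:exact}
\begin{split}
\ip{(1-\Pi)s}{t}={}&\sum_{j=1}^{J-1}N^{-j}\sum_{a,b=1}^j\frac1a\ip{D^as}{B^j_{a,b}D^bt}\\
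&+N^{1-J}\sum_{a,b=1}^J\ip{w_a}{B^J_{a,b}D^bt}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
For $J=1$ this reads $\ip{D^*D\sigma}{t}=\ip{w_1}{Dt}$. Assume it for $J$. Pairing \eqref{eq:ladder} with a smooth section $\tau$ of $E_a\otimes L^N$ gives
\[
\ip{w_a}{\tau}=\frac1{aN}\Big(\ip{D^as}{\tau}-\ip{w_{a+1}}{D\tau}-\sum_{l=1}^a\ip{w_l}{K_{a,l}^*\tau}\Big).
\]
Use this in the last sum of \eqref{eq:exact}, with $\tau=B^J_{a,b}D^bt$. Note that
\[
D\tau=(DB^J_{a,b})D^bt+(1\otimes B^J_{a,b})D^{b+1}t .
\]
The terms containing $D^as$ form the summand $j=J$. Every other term is $N^{-J}\ip{w_{a'}}{BD^{b'}t}$, with $1\le a',b'\le J+1$ and $B$ a bundle map independent of $N$. Collecting these terms defines $B^{J+1}_{a',b'}$. The only contribution with $a'=b'=J+1$ is $-J^{-1}(1\otimes B^J_{J,J})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
\textbf{Step 1: The weighted estimate.} Put $s=gu$ and $t=\bar fv$. Then
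\[
\ip{T_fT_gu}{v}=\ip{T_{fg}u}{v}-\ip{(1-\Pi)s}{t}.
\]
Since $u$ and $v$ are holomorphic, $D^as=(D^ag)\otimes u$ and $D^bt=(D^b\bar f)\otimes v$. For $j\ge1$ define
\begin{equation}\label{eq:Cj}
C_j(f,g)=-\sum_{a,b=1}^j\frac1a\big(D^ag,B^j_{a,b}D^b\bar f\big).
\end{equation}
Proposition \ref{prop:exact} becomes
\begin{equation}\label{eq:RJ}
\ip{R_J(f,g)u}{v}=-N^{1-J}\sum_{a,b=1}^J\ip{nw_a}{n^{-1}B^J_{a,b}D^bt}.
\end{equation}
Now \eqref{eq:energy} gives \eqref{eq:rem}, and $n=1$ gives \eqref{eq:remnorm}.

\textbf{Step 2: Schatten norms.} Let $P$ and $Q$ be the positive square roots of the Toeplitz operators with symbols $[g]_J^2$ and $[\bar f]_J^2$. The case $n=1$ of \eqref{eq:rem} says that $R_J=CN^{-J}QWP$ with $\|W\|\le1$. Let $e_i$ be an orthonormal eigenbasis of $P$. For $2\le q<\infty$, Jensen's inequality and \eqref{eq:B2} give
\[
\Tr P^q=\sum_i\ip{[g]_J^2e_i}{e_i}^{q/2}\le\int[g]_J^q\,\Pi(x,x)\dd\mu\le CN^d\big\|[g]_J\big\|_{L^q}^q .
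\]
The case $q=\infty$ is clear, and $Q$ is treated in the same way. H\"older's inequality gives \eqref{eq:schatten}.

\textbf{Step 3: Optimality.} Suppose that $\|R_J(f,g)\|\le CN^{-J}\|f\|_{C^a}\|g\|_{C^b}$ for all $f,g,N$. For fixed smooth symbols, $N^JR_J=T_{C_J(f,g)}+\cO(N^{-1})$. Moreover $\|T_F\|\to\|F\|_\infty$ for fixed smooth $F$ \cite{BMS}. Hence
\[
\|C_J(f,g)\|_\infty\le C\|f\|_{C^a}\|g\|_{C^b}.
\]
Take $f=z_1^J$ near the center of a chart in which $\varphi=|z|^2+\cO(|z|^3)$. By \eqref{eq:Cj} and the value of $B^J_{J,J}$, the number $C_J(f,g)(0)$ equals $(-1)^J\partial_{\bar z_1}^Jg(0)$ plus lower derivatives of $g$ at $0$. This forces $b\ge J$. Taking $g=\bar z_1^J$ forces $a\ge J$.
\end{proof}

\begin{rem}
For fixed $N$, both sides of \eqref{eq:rem} are continuous on $W^{J,2}\times W^{J,2}$. So the estimates extend to symbols in that space.

The leading constant is also explicit. Pairing \eqref{eq:ladder} with $w_J$ gives $JN\|w_J\|\le\|D^Js\|+C\sum_{l\le J}\|w_l\|$. By \eqref{eq:RJ} and \eqref{eq:energy},
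\begin{multline*}
N^J\|R_J(f,g)\|\le\tfrac1{J!}\|D^J\bar f\|_\infty\|D^Jg\|_\infty\\
+C\big(\|f\|_{C^{J-1}}\|g\|_{C^J}+\|f\|_{C^J}\|g\|_{C^{J-1}}+N^{-1}\|f\|_{C^J}\|g\|_{C^J}\big).
\end{multline*}
\end{rem}

\subsection{The Composition Formula}

\begin{prop}\label{prop:star}
Suppose $\theta=(N\rho_1\rho_2)^{-1}\le1$, $f\in S(m_1,\rho_1)$ and $g\in S(m_2,\rho_2)$. Then
\[
N^{-j}C_j(f,g)\in\theta^jS(m_1m_2,\min(\rho_1,\rho_2)),\qquad R_J(f,g)=\Ow(\theta^Jm_1m_2).
\]
If $h$ is an asymptotic sum of the $N^{-j}C_j(f,g)$, then $T_fT_g=T_h+\Ow(\theta^\infty m_1m_2)$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:Cj} and the Leibniz rule. We have $[\bar f]_J\le C\rho_1^{-J}m_1$ and $[g]_J\le C\rho_2^{-J}m_2$. So \eqref{eq:rem}, with $nm_1$ in place of $n$, gives the second assertion in the form \eqref{eq:form}. Proposition \ref{prop:borel} gives the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
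We may split the values of $N$ into finitely many sets and treat each set separately. Where $\e=1$, take $h=0$. Elsewhere $\e=(N\rho^2)^{-1}<1$, and by taking adjoints we may assume $\rho_1\le\rho_2=\rho$. Put
\[
\lambda=\e^{-1/4},\qquad\rho'=(\lambda\sqrt N)^{-1}.
\]
Then $\rho'<\rho$ and $(N\rho'\rho)^{-1}=\e^{1/4}$.

Where $\rho_1\ge\rho'$, Proposition \ref{prop:star} applies with $\theta\le\e^{1/4}$.

Where $\rho_1<\rho'$, Lemma \ref{lem:smooth} provides $f^\flat\in S(m_1,\rho')$ with
\[
T_fT_g=T_{f^\flat}T_g+\Ow(\e^\infty m_1m_2).
\]
Proposition \ref{prop:star}, applied to $f^\flat$ and $g$, then gives $h\in S(m_1m_2,\rho')\subset S(m_1m_2,\rho_1)$ with the required error.
\end{proof}

\section{The critical scale}\label{sec:crit}

Operators $A$ on $\cH_N$ correspond bijectively to kernels $A(y,x)$ which are holomorphic sections of $L^N\boxtimes\overline L{}^N$ over $X\times\overline X$. That is, $A(y,x)$ is holomorphic in $y$ and antiholomorphic in $x$. We have
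\begin{equation}\label{eq:traces}
\begin{split}
\Tr(AT_h)&=\int h(x)A(x,x)\dd\mu(x),\\
\Tr(AT_fT_g)&=\iint f(x)g(y)A(y,x)\Pi(x,y)\dd\mu(x)\dd\mu(y).
\end{split}
\end{equation}
Both halves of Theorem \ref{thm:crit} come from comparing these two integrals. In scaled coordinates we write
\[
z=(x+y)/2,\qquad\zeta=y-x .
\]
In this section the threshold for $N$ may depend on the parameter $\kappa$, but the constants $c,C,C_0$ do not.

\subsection{The Upper Bound}

\begin{prop}\label{prop:three}
There is $C_0\ge1$ with the following property. Given $\kappa$, if $N$ is large and $100\le R^2\le\kappa\log N$ with $R>0$, then every $A$ satisfies
\[
\iint|A(y,x)||\Pi(x,y)|\dd\mu\dd\mu\le C_0R^{2d-1}\Big(e^{R^2/4}\int|A(x,x)|\dd\mu+e^{-R^2/4}\|A\|_\tr\Big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Localization.} Take a singular value decomposition $A(y,x)=\sum_j\sigma_ju_j(y)\otimes\overline{v_j(x)}$. Consider first the region $N\dist(x,y)^2\ge\frac32R^2$. By \eqref{eq:B3}, the integral of $|\Pi(x,y)|$ over this region in either variable is at most $Ce^{-R^2/4}$. By the Schur test the region contributes at most $Ce^{-R^2/4}\|A\|_\tr$.

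Choose a maximal set of points $x_i$ with mutual distances at least $R^2/(2\sqrt N)$. Let $B_i$ be the ball of radius $2R^2$ in scaled coordinates at $x_i$. These balls have bounded overlap. Put
\[
\alpha_i=\int_{B_i}|A(x,x)|\dd\mu,\qquad\beta_i=\sum_j\sigma_j\|u_j\|_{L^2(B_i)}\|v_j\|_{L^2(B_i)} .
\]
Then $\sum\alpha_i\le C\int|A(x,x)|\dd\mu$ and $\sum\beta_i\le C\|A\|_\tr$.

Every pair with $N\dist(x,y)^2<\frac32R^2$ satisfies $|z|\le R^2$ and $|\zeta|\le R-1$ in the scaled coordinates at some $x_i$. Fix $i$. By \eqref{eq:gauss}, the quotient $F(y,x)=A(y,x)/\Pi(y,x)$ is defined near the set $\{x,y\in B_i,\ |\zeta|\le R\}$. It is a scalar function, holomorphic in $y$ and antiholomorphic in $x$, and
\[
|F|\asymp N^{-d}|A|\,e^{|\zeta|^2/2}.
\]
It suffices to prove that
\begin{equation}\label{eq:local}
\int_{|\zeta|\le R-1}\int_{|z|\le R^2}|F|\,e^{-|\zeta|^2}\dd z\dd\zeta\le CR^{2d-1}\big(e^{R^2/4}\alpha_i+e^{-R^2/4}\beta_i\big).
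\end{equation}

\textbf{Step 2: Cauchy's formula.} Fix $\zeta=t_0\vartheta$, where $|\vartheta|=1$ and $0<t_0\le R-1$. For $|z|\le R^2$ the function
\[
G_z(\tau)=F\big(z-\tfrac i2\tau\vartheta,\ z-\tfrac i2\bar\tau\vartheta\big)
\]
is holomorphic on the rectangle $Q=\{|\Re\tau|\le R^2,\ 0\le\Im\tau\le R\}$. Indeed, its two arguments lie in $B_i$ and differ by $(\Im\tau)\vartheta$. Also $G_z(it_0)=F(z+\zeta/2,z-\zeta/2)$.

For fixed $\tau$ both arguments are translates of $z$. By the Cauchy--Schwarz inequality,
\[
\int_{|z|\le R^2}|G_z(\tau)|\dd z\le
\begin{cases}C\beta_ie^{(\Im\tau)^2/2},&\tau\in Q,\\ C\alpha_i,&\tau\in Q\cap\R.\end{cases}
\]
Now write
\[
G_z(it_0)=\frac1{2\pi i}\oint_{\partial Q}G_z(\tau)\exp\Big(iR(\tau-it_0)-\frac{(\tau-it_0)^2}{R^2}\Big)\frac{\dd\tau}{\tau-it_0}.
\]
For $\tau=\xi+it\in Q$, the exponential has modulus at most $e^{1+Rt_0-Rt-\xi^2/R^2}$. We estimate the sides of $Q$ as follows.
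\begin{itemize}
\item On the bottom side, $t=0$ and $|\tau-it_0|\ge t_0$.
\item On the top side, $t^2/2-Rt=-R^2/2$ and $|\tau-it_0|\ge R-t_0$.
\item On the vertical sides, $t^2/2-Rt\le0$, $\xi^2/R^2=R^2$ and $|\tau-it_0|\ge R^2$.
\end{itemize}
Since $\int e^{-\xi^2/R^2}\dd\xi\le CR$, we obtain
\[
\int_{|z|\le R^2}|G_z(it_0)|\dd z\le Ce^{Rt_0}\Big(\frac R{t_0}\alpha_i+\frac R{R-t_0}e^{-R^2/2}\beta_i\Big).
\]

\textbf{Step 3: Integration in $\zeta$.} Multiply by $e^{-t_0^2}$, and note that $Rt_0-t_0^2=R^2/4-(t_0-R/2)^2$. In polar coordinates, \eqref{eq:local} follows from
\[
\int_0^{R-1}\Big(\frac Rt+\frac R{R-t}\Big)e^{-(t-R/2)^2}t^{2d-1}\dd t\le CR^{2d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(a)]
If $M$ is below a fixed constant, take $h=0$. Otherwise define $R\ge10$ by $M=C_0R^{2d-1}e^{R^2/4}$. Then $R^2\le4\log M\le4K\log N$. Put
\[
\gamma=C_0R^{2d-1}e^{-R^2/4}\le C(\log M)^{2d-1}M^{-1}.
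\]
The set $\{T_h+B:\|h\|_\infty\le M,\ \|B\|\le\gamma\}$ is compact, convex and balanced in the finite-dimensional space of operators on $\cH_N$. By \eqref{eq:traces}, the supremum of $|\Tr(A\,\cdot)|$ over this set is
\[
M\int|A(x,x)|\dd\mu+\gamma\|A\|_\tr .
\]
By Proposition \ref{prop:three}, this number is at least $|\Tr(AT_fT_g)|$ for every $A$. The separation theorem shows that $T_fT_g$ belongs to the set.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:crit}(b)]
Work in scaled coordinates at a fixed point, and let $R\ge4$ with $R^2\le\kappa\log N$. Fix $\chi\in C_0^\infty(\C^d;[0,1])$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$.

\textbf{Step 1: A test operator.} Set
\[
\Phi(y,x)=\exp\Big(R(y_1-\bar x_1)-R^{-2}\sum_jy_j\bar x_j\Big).
\]
This function is holomorphic in $y$ and antiholomorphic in $x$. Let $\Lambda^2=32(3d+2+\kappa)\log N$ and
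\[
\tilde A(y,x)=\chi(\zeta/\Lambda)\,\chi\big(z/(R\Lambda)\big)\,\Phi(y,x)\Pi(y,x).
\]
For large $N$, \eqref{eq:gauss} applies on the support of the cutoffs. Since $\Re\sum y_j\bar x_j=|z|^2-|\zeta|^2/4$, we have there
\begin{equation}\label{eq:PhiPi}
|\Phi\Pi|\le CN^d\exp\Big(R\Re\zeta_1-\frac{|\zeta|^2}2+\frac{|\zeta|^2}{4R^2}-\frac{|z|^2}{R^2}\Big).
\end{equation}
The exponent is at most $R^2-|\zeta|^2/8-|z|^2/R^2$. Where the cutoffs are not locally constant, it is therefore at most $R^2-\Lambda^2/32\le-(3d+2)\log N$. Hence, on $X\times\overline X$,
\[
\sup|\dbar\tilde A|\le CN^{-2d-3/2}.
\]

Let $A$ be the orthogonal projection of $\tilde A$ onto the holomorphic sections. The bundle $L\boxtimes\overline L$ is positive over $X\times\overline X$, so H\"ormander's estimate gives $\|A-\tilde A\|_{L^2}\le C\|\dbar\tilde A\|_{L^2}$. (This is also the case $J=1$ of \eqref{eq:energy} and \eqref{eq:exact} on that manifold.) Every smooth section $S$ of $L^N\boxtimes\overline L{}^N$ satisfies
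\[
\sup|S|\le C\big(N^d\|S\|_{L^2}+\sup|\dbar S|\big).
\]
This follows from the Bochner--Martinelli formula on a unit ball in scaled coordinates, where the weight is bounded above and below. We conclude that
\begin{equation}\label{eq:Aerr}
\sup|A-\tilde A|\le CN^{-d-3/2}.
\end{equation}

\textbf{Step 2: Two upper bounds.} By \eqref{eq:PhiPi} with $\zeta=0$, and \eqref{eq:Aerr},
\begin{equation}\label{eq:Adiag}
\int|A(x,x)|\dd\mu\le CR^{2d}.
\end{equation}
An operator of norm at most $1$ on $\cH_N$ has kernel bounded by $\sup_x\Pi(x,x)\le CN^d$. By duality, $\|A\|_\tr\le CN^d\iint|A|\dd\mu\dd\mu$. The integral of \eqref{eq:PhiPi} is Gaussian, and $R^2/(2-R^{-2})\le R^2/2+1$. So
\begin{equation}\label{eq:Atr}
\|A\|_\tr\le CR^{2d}e^{R^2/2}.
\end{equation}

\textbf{Step 3: The symbol.} In scaled coordinates let
\[
f(x)=\chi(x/R)\,e^{-iR\Im x_1}.
\]
Then $|f|\le1$ and $|\nabla^kf|\le C_k(R\sqrt N)^k$. On $\supp f\times\supp f$ the cutoffs in $\tilde A$ equal $1$, and
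\[
f(x)f(y)\Phi(y,x)=\chi(x/R)\chi(y/R)\,e^{R\Re\zeta_1}\exp\Big(-R^{-2}\sum_jy_j\bar x_j\Big).
\]
The last exponent has modulus at most $1$, so the last factor has real part at least $e^{-1}\cos1>0$. Also $\Pi(y,x)\Pi(x,y)=|\Pi(x,y)|^2$. By \eqref{eq:traces}, \eqref{eq:gauss} and \eqref{eq:Aerr},
\[
\Re\Tr(AT_f^2)\ge c\iint\chi(x/R)\chi(y/R)\,e^{R\Re\zeta_1-|\zeta|^2}\dd z\dd\zeta-CN^{-1}.
\]
Restrict the integral to $|z|\le R/8$ and $|\zeta-(R/2,0,\dots,0)|\le1$. There both cutoffs equal $1$, and the exponent is at least $R^2/4-1$. For large $N$ this gives
\[
\Re\Tr(AT_f^2)\ge cR^{2d}e^{R^2/4}.
\]

\textbf{Step 4: Conclusion.} If $\|h\|_\infty\le M$, then \eqref{eq:traces}, \eqref{eq:Adiag} and \eqref{eq:Atr} give
\[
\|T_f^2-T_h\|\ge\frac{|\Tr(AT_f^2)|-|\Tr(AT_h)|}{\|A\|_\tr}\ge\frac{ce^{R^2/4}-CM}{Ce^{R^2/2}}.
\]
Choose $R$ by $e^{R^2/4}=C'M$, where $C'=\max(e^4,2C/c)$. The right side is then at least a constant times $1/M$. Finally, $R^2\le C\log M$, and $R^2\le(4K+1)\log N$ for large $N$, so we may take $\kappa=4K+1$.
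\end{proof}

\subsection{The Range of the Calculus}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The positive assertions in (1) and (2) follow from Theorem \ref{thm:comp}.

For the positive assertion in (4), normalize $f$ and $g$ and apply Theorem \ref{thm:crit}(a) with $M=N^{s+\eta/2}$. This gives a function $h_0$ with $\|h_0\|_\infty\le M$ and error $\cO(N^{-s})$. By Lemma \ref{lem:smooth}, $\|T_{h_0}-T_{h_0^\flat}\|\le c_k\lambda^{-k}M$ for all $k$ and all $\lambda\ge1$. Choose $k_N\to\infty$ so slowly that $c_{k_N}\le N$ for large $N$, and take $\lambda=N^{1/\sqrt{k_N}}$. The new error is $\cO(N^{-\infty})$. Since $\lambda=N^{o(1)}$, we have $h_0^\flat\in N^{s+\eta}S(1,N^{-1/2})$.

For the negative assertions we take $f=g=af_{N,M}$, where $a\in(0,1]$ and $M$ depend on $N$. For those $N$ at which $a$ and $M$ are not specified, we take $f=0$. By Theorem \ref{thm:crit}(b),
\begin{gather}
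\rho^k|\nabla^kf|\le C_k\,a\,(\e^{-1}\log M)^{k/2},\label{eq:adm}\\
\|T_f^2-T_h\|\ge\frac{a^2}{CM}\qquad\text{whenever }\|h\|_\infty\le a^2M.\label{eq:low}
\end{gather}
In each case below, the right side of \eqref{eq:adm} is bounded in $N$ for each $k$. Hence $f\in S(1,\rho)\subset S(1,\rho_1)\cap S(1,\rho_2)$.

(1) If no $\delta<1/2$ works, then $\e^{-1}=N^{o(1)}$ along an infinite set of integers. Inside this set choose disjoint infinite sets $I_1,I_2,\dots$ with $N\ge\max(N_{l+2},e^l)$ on $I_l$. On $I_l$ take $a=N^{-1}$ and $M=N^{l+2}$, so that $\log M\le3(\log N)^2$. A polynomially bounded $h$ satisfies $\|h\|_\infty\le N^l$ for some $l$ and all large $N$. By \eqref{eq:low}, the error is then at least $N^{-l-4}/C$ for large $N\in I_l$.

(2) If $N\rho^2\not\to\infty$, then $\e^{-1}$ is bounded along an infinite set. Inside it choose disjoint infinite sets $I_2,I_3,\dots$ with $N\ge\max(N_1,l^3)$ on $I_l$. On $I_l$ take $a=1/l$ and $M=l^3$. If $\|h\|_\infty\le l$ for all $N$, the error is at least $l^{-5}/C$ throughout $I_l$.

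(3) For large $N$ take $a=r_N^{1/6}$ and $M=a^{-3}$. The right side of \eqref{eq:adm} is bounded, because $a=\cO(\e^\infty)$ and $a^{1/2}(\log M)^{k/2}$ is bounded. Since $a^2M\to\infty$, \eqref{eq:low} applies to every bounded $h$ for large $N$. The error is at least $a^5/C$, which exceeds $r_N=a^6$ for large $N$.

(4) For large $N$ take $a=N^{-\eta/6}$ and $M=N^{s-\eta/2}$. Then $a^2M=N^{s-5\eta/6}$, and the error is at least $N^{-s+\eta/6}/C$.
\end{proof}

\section{Applications of the calculus}\label{sec:app}

In this section $N^{-1/2}\le\rho\le1$ and $\e=(N\rho^2)^{-1}$. The results extend those of \cite[\S4]{Oltman}, where $\rho=N^{-\delta}$ with $\delta<1/2$. Given Proposition \ref{prop:star}, the arguments follow the usual scheme of \cite[Chapter 8]{DS}.

\subsection{Parametrix Construction}

\begin{theorem}[\textbf{Parametrix}]\label{thm:par}
Let $f\in S(m,\rho)$ with $|f|\ge cm$. There is $p\in S(m^{-1},\rho)$, with $p-1/f\in\e S(m^{-1},\rho)$, such that $T_fT_p-1$ and $T_pT_f-1$ are $\Ow(\e^\infty)$.
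\end{theorem}

\begin{proof}
Define
\[
p_0=1/f,\qquad p_k=-\frac1f\sum_{j=1}^k\rho^{2j}C_j(f,p_{k-j}).
\]
By induction, $p_k\in S(m^{-1},\rho)$. Since $N^{-j}=\e^j\rho^{2j}$, Proposition \ref{prop:star} gives
\begin{equation}\label{eq:par}
T_f\sum_{k<J}\e^kT_{p_k}=1+\Ow(\e^J).
\end{equation}
An asymptotic sum $p$ of the $\e^kp_k$ is therefore a right parametrix. Applying this to $\bar f$ and taking adjoints gives a left parametrix $p'$. Then
\[
T_{p'}-T_p=T_{p'}(1-T_fT_p)+(T_{p'}T_f-1)T_p=\Ow(\e^\infty m^{-1}),
\]
so $p$ is a left parametrix as well.
\end{proof}

\subsection{Functional Calculus and Trace Formula}

\begin{theorem}[\textbf{Functional Calculus and Trace}]\label{thm:fc}
Let $m\ge1$, let $f\in S(m,\rho)$ be real with $|f|+1\ge cm$, and let $\chi\in C_0^\infty(\R)$. There is $q\in S(m^{-1},\rho)$, with $q-\chi(f)\in\e S(m^{-1},\rho)$, such that
\[
\|\chi(T_f)-T_q\|=\cO(\e^\infty).
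\]
Moreover, for each integer $k\ge1$ there is $\e_0>0$ such that, whenever $\e\le\e_0$,
\[
\Tr\chi(T_f)=\Big(\frac N{2\pi}\Big)^d\Big(\int\chi(f)\dd\mu+\cO\Big(\e\int m^{-2k}\dd\mu\Big)\Big).
\]
\end{theorem}

\begin{proof}
Let $\tilde\chi$ be a compactly supported almost analytic extension of $\chi$. For $z\in\supp\tilde\chi$ we have $|f-z|\ge c'|\Im z|\,m$. Let $p_j(z)$ be the symbols of the previous proof for $f-z$. Each seminorm of $p_j(z)$ in $S(m^{-1},\rho)$ is bounded by a power of $|\Im z|^{-1}$. By \eqref{eq:rem}, so is the constant in \eqref{eq:par}. Since $T_f$ is self-adjoint,
\[
\Big\|(T_f-z)^{-1}-\sum_{j<J}\e^jT_{p_j(z)}\Big\|\le C\e^J|\Im z|^{-\nu_J}
\]
for some $\nu_J$. Insert this in the Helffer--Sj\"ostrand formula
\[
\chi(T_f)=\frac1\pi\int\dbar\tilde\chi(z)\,(T_f-z)^{-1}\dd\Re z\dd\Im z .
\]
The coefficients $q_j=\pi^{-1}\int\dbar\tilde\chi(z)\,p_j(z)\dd\Re z\dd\Im z$ lie in $S(m^{-1},\rho)$, and $q_0=\chi(f)$. Let $q$ be an asymptotic sum of the $\e^jq_j$. This proves the first claim.

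For the trace, let $G=(T_f-i)^{-1}$. Proposition \ref{prop:star} gives $T_{1/(f-i)}(T_f-i)=1+\Ow(\e)$. Applying this to $Gu$ gives
\[
\|nGu\|\le C\|nm^{-1}u\|+C\e\|nGu\| .
\]
Take $\e_0$ so small that the last term can be absorbed for $n=1,m^{-1},\dots,m^{1-k}$. Then $\|G^ku\|\le C\|m^{-k}u\|$. Summing over an orthonormal basis and using \eqref{eq:B2},
\[
\|G^{2k}\|_\tr\le\|G^k\|_{\mathcal S^2}^2\le CN^d\int m^{-2k}\dd\mu .
\]

Put $\chi_1(t)=(t-i)^{2k}\chi(t)$. Since $m$ is bounded on the support of $\chi(f)$, we have $\chi(f)\in S(m^{-2k},\rho)$. Applying Proposition \ref{prop:star} $2k$ times with $J=1$, and then the first claim to $\chi_1$, we find in operator norm
\[
T_{\chi(f)}(T_f-i)^{2k}=T_{\chi_1(f)}+\cO(\e)=\chi(T_f)(T_f-i)^{2k}+\cO(\e).
\]
Multiplying by $G^{2k}$ gives
\[
\|\chi(T_f)-T_{\chi(f)}\|_\tr\le C\e N^d\int m^{-2k}\dd\mu.
\]
Finally $\Tr T_{\chi(f)}=\int\chi(f)\Pi(x,x)\dd\mu$. We conclude by \eqref{eq:B2}, using $N^{-1}\le\e$ and $|\chi(f)|\le Cm^{-2k}$.
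\end{proof}

\begin{ex}
Fix a smooth function $f_0\ge0$ and let $N^{-1}\le\alpha\le1$. Put $f=f_0/\alpha$, $m=1+f$ and $\rho=\sqrt\alpha$. The inequality $|\nabla f_0|\le C\sqrt{f_0}$ shows that $m$ is an order function and that $f\in S(m,\rho)$. Theorem \ref{thm:fc} thus describes $\chi(T_{f_0}/\alpha)$ and its trace for all $\alpha\in[C/N,1]$, with expansion parameter $(N\alpha)^{-1}$. The case $\alpha=N^{-2\delta}$ with $\delta<1/2$ is the motivating example of \cite{Oltman}.
\end{ex}

\begin{thebibliography}{BMMP14}

\bibitem[AIK22]{AIK} H.~Adachi, G.~Ishiki and S.~Kanno, \emph{Vector bundles on fuzzy K\"ahler manifolds}, arXiv:2210.01397.

\bibitem[ARS25]{ARS} T.~Aschieri, B.~Ruba and J.~P.~Solovej, \emph{Optimal remainder estimates in the quantization of complex projective spaces}, arXiv:2508.19968.

\bibitem[BMMP14]{BMMP} T.~Barron, X.~Ma, G.~Marinescu and M.~Pinsonnault, \emph{Semi-classical properties of Berezin--Toeplitz operators with $C^k$-symbol}, J. Math. Phys. \textbf{55} (2014), 042108.

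\bibitem[BBS08]{BBS} R.~Berman, B.~Berndtsson and J.~Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem[BMS94]{BMS} M.~Bordemann, E.~Meinrenken and M.~Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. \textbf{165} (1994), 281--296.

\bibitem[Cha16]{Charles} L.~Charles, \emph{Quantization of compact symplectic manifolds}, J. Geom. Anal. \textbf{26} (2016); arXiv:1409.8507.

\bibitem[CP18]{CP} L.~Charles and L.~Polterovich, \emph{Sharp correspondence principle and quantum measurements}, St. Petersburg Math. J. \textbf{29} (2018); arXiv:1510.02450.

\bibitem[Cob01]{Coburn} L.~A.~Coburn, \emph{On the Berezin--Toeplitz calculus}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3331--3338.

\bibitem[DS99]{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

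\bibitem[Hag18]{Hagger} R.~Hagger, \emph{A product expansion for Toeplitz operators on the Fock space}, arXiv:1808.10376.

\bibitem[Haw05]{Hawkins} E.~Hawkins, \emph{Quantization of multiply connected manifolds}, Comm. Math. Phys. \textbf{255} (2005); arXiv:math/0304246.

\bibitem[MM07]{MM07} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.

\bibitem[MM15]{MM15} X.~Ma and G.~Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. \textbf{362} (2015), 1327--1347.

\bibitem[Olt22]{Oltman} I.~Oltman, \emph{An exotic calculus of Berezin--Toeplitz operators}, arXiv:2207.09596.

\bibitem[Sch00]{Sch} M.~Schlichenmaier, \emph{Berezin--Toeplitz quantization and Berezin transform}, arXiv:math/0009219.

\bibitem[Xia15]{Xia} J.~Xia, \emph{Localization and the Toeplitz algebra on the Bergman space}, J. Funct. Anal. \textbf{269} (2015), 781--814.

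\end{thebibliography}

\end{document}
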